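# S-duality for rank two sheaves on toric surfaces, or How to complete the $N=2$, $N_f=4$ correlation functions to modular forms

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

**1.1. The problem.** Let $\mathfrak M_n$ be the moduli space of stable rank two sheaves $E$ on $\mathbb P_2$ with $c_1=-1$, $c_2=n$, and let $\mathcal G$ be the bundle on it with fibres $H^1(E)$. Gorodentsev and Leyenson [GL] identified the numbers $c_{\rm top}(\mathcal G^{\oplus4})$ with a correlation function of gauge theory with four flavours, and gave an algorithm for them. Their aim was to test S-duality, which predicts that such functions are modular.

In the form stated by Seiberg and Witten [SW], the group $SL_2(\mathbb Z)$ acts on the coupling constant and, through triality, on the four flavours. We prove this duality for every smooth projective toric surface. We allow arbitrary masses, flavour line bundles and Donaldson classes, and we work equivariantly.

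*The duality group.* Let $P=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$. Its 24 vectors with $|l|^2=1$ are called *unit vectors*, and its 24 vectors with $|l|^2=2$ are called *roots*. Put $[l]=(2l_1,\sum l_j)\in\mathbb F_2^2$. According to $[l]$, the unit vectors form three *classes* of eight, two of which are half-integral. Each class is an orthonormal basis together with its negative, and ${\rm Aut}\,P$ induces all permutations of the classes. The duality group is
$$\mathfrak D=\{(\gamma,g)\in SL_2(\mathbb Z)\times{\rm Aut}\,P:\ [gl]\gamma=[l]\text{ for all }l\}.$$
It is an extension of $SL_2(\mathbb Z)$ by the Weyl group of $D_4$.

*The correlation functions.* Let $S$ be a smooth projective toric surface with torus $T$, toric divisors $D_\rho$, fixed points $\sigma$, canonical divisor $K=-\sum D_\rho$, and $\Lambda={\rm Pic}\,S$. Write $H_T^*({\rm pt})=\mathbb C[\varepsilon_1,\varepsilon_2]$. A *flux* is $k=(k_1,\dots,k_4)=\sum l_\rho D_\rho$ with $l_\rho\in P$. Put
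$$k^2=\sum k_j^2,\qquad \beta=\sum k_j,\qquad \Lambda_k=\Lambda+\tfrac12K+k_1 .$$

Fix $c_1$ with $c_1/2\in\Lambda_k$. Call a real ample class $H$ *general* if $\xi H\neq0$ for all $\xi\in\Lambda_k$. For such $H$ the moduli spaces $\mathfrak M_\Delta$ of stable rank two sheaves with $c_2-c_1^2/4=\Delta$ are smooth and projective. Let $\mathcal E$ be the universal sheaf, formally twisted by $\det^{-1/2}$, and put
$$\mathcal G_j=-R\Gamma\bigl(S,\mathcal E(k_j+\tfrac12K)\bigr),\qquad u_\sigma={\rm ch}_2(\mathcal E)|_\sigma .$$
By localization, every Donaldson class is a linear combination of the $u_\sigma$. Write ${\rm eu}$ for the equivariant Euler class. For masses $m=(m_1,\dots,m_4)$ and a polynomial $f$, set
$$I^{\rm inst}(f)=\sum_\Delta z^\Delta\int_{\mathfrak M_\Delta}f(u)\prod_{j=1}^4{\rm eu}(\mathcal G_je^{m_j}).\tag{1.1}$$

We add a second series $I^{\rm ab}(f)$, defined in (2.5), which accounts for reducible monopoles. It is zero in the situation of [GL]. Formula (2.4) extends (1.1) to all nef and big $H$, including the cases with strictly semistable sheaves. Put $I=I^{\rm inst}+I^{\rm ab}$.

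**1.2. Results and method.** Let $q=e^{\pi i\tau}$ and $y={\rm Im}\,\tau$, and let $J=J(\gamma,\tau)$ be the usual automorphy factor. Let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta constants, and substitute $z^{1/4}=\theta_2/\theta_3$. In (4.8) we define explicit polynomials $u^{[r]}$ of degree $r$ in $u$, with $u^{[0]}=1$. For a multi-index $r=(r_\sigma)$ put
$$\Phi^r_k=\theta_3^{K^2-2k^2}\,(\theta_3/\theta_4)^{(K+\beta)^2}\;I\Bigl(\prod_\sigma u_\sigma^{[r_\sigma]}\Bigr).\tag{1.2}$$
Let $\mathcal H$ be the ring of Laurent series in $q^{1/4}$ that converge on the upper half-plane. Let $\mathcal A$ be $\mathcal H[m]$ with all $m_i\pm m_j$, $i\ne j$, inverted.

**1.2.1. THEOREM.** *Let $S$ be any smooth projective toric surface, $H$ any nef and big class, $k$ any flux, and $r$ any multi-index. Then $\Phi_k^r\in\mathcal A[[\varepsilon_1,\varepsilon_2]]$. Let $\widehat\Phi^r_k$ be obtained by adding the explicit non-holomorphic series (5.2). For all $(\gamma,g)\in\mathfrak D$,*
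$$\widehat\Phi^r_{gk}(gm;\gamma\tau)=\zeta\,J^{\,K^2/2-k^2+2|r|}\;\widehat\Phi^r_k(m;\tau).\tag{1.3}$$
*Here $\zeta$ is an eighth root of unity, the theta multiplier of 4.3. The added series vanishes if $K^2-5-k^2+2|r|<0$.*

For the bundle of [GL] we obtain a closed formula. Let $\mathcal G_0$ be $\mathcal G$ twisted by $(\det\mathcal F|_{\rm pt})^{-1/2}$, where $\mathcal F$ is the universal sheaf defining $\mathcal G$. This normalization differs from the one used for the table in [GL]. Put $b_n=\int_{\mathfrak M_n}c_{\rm top}(\mathcal G_0^{\oplus4})$.

**1.2.2. THEOREM.** *With $z=\theta_2^4/\theta_3^4$,*
$$\Phi:=\frac{\theta_3^2}{\theta_4}\sum_{n\ge1}b_nz^{n-1/4}=\frac8{\theta_4}\sum_{\substack{0<i<j\\ ij\equiv3\ (4)}}(-1)^{(i-1)/2}q^{ij/4}.$$
*The function*
$$\Phi+2\sum_{x\in\mathbb Z+1/2}(-1)^{x+1/2}\bigl({\rm erf}(x\sqrt{2\pi y})-{\rm sgn}\,x\bigr)q^{-x^2}$$
*is modular of weight $1/2$, with a multiplier, for $\Gamma^0(2)$.*

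| $n$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $16^{n-1}b_n$ | 1 | 3 | 24 | 245 | 2808 |

In §2 we start from the products of projective lines that appear in [GL, §3] and turn (1.1) into a sum of residues. In §3 the same geometry gives a blow-up formula with an arbitrary flux through the exceptional curve. In §4 the smallest fluxes force the local factors to be modular. In §5 we deduce (1.3), first for ruled surfaces with a special flux through the fibre. We reach all other cases by showing that certain blow-up factors generate the unit ideal.

**1.3. About earlier work.** Moore and Witten [MW] proposed an integral over the $u$-plane for these functions. Malmendier and Ono [MO] evaluated it on $\mathbb P_2$ for four flavours with special masses. Aspman, Furrer and Manschot [AFM] studied triality of the Seiberg–Witten curve, and the integral with fluxes for at most three flavours. Manschot and Moore [MM] treated adjoint matter by physical methods.

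The closest work is by Dennemann and Manschot [DM]. They computed the equivariant four-flavour series on $\mathbb P_2$ and observed triality in their results. They left open the identification of these series with mock modular forms, as well as other surfaces.

Several ingredients below are known in some form, although we prove the versions we need.

- Residue formulas like (2.4) appear in [GNY], [BBRT] and [BFM], the last with an error function in place of the sign. The recent preprint [KF] relates them to Klyachko's filtrations in all ranks.
- Blow-up equations are due to Nakajima and Yoshioka [NY]; see [N] for four flavours. The link between blow-ups and sigma functions goes back to [FS].
- The asymptotics in 4.2 are Zamolodchikov's [Za], translated through [AGT].
- The heat equation in 4.4 is known in physics; see [B].
- Summing walls up to a fibre class follows Göttsche and Zagier [GZ].

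**1.4. About the tools and the scope.** Besides localization and classical facts on theta functions, we use three results: the description of toric sheaves in families [Ko], the Jeffrey–Kirwan formula for $SL_2$ [JK], and Zwegers' transformation law [Zw]. Each is stated where it is used.

The abelian series, and the instanton series for non-general $H$, are *defined* by residues. We do not construct an analytic moduli space of monopoles.

## §2. Toric sheaves and residues

**2.1. Split sheaves.** Put $\hbar=\varepsilon_1\varepsilon_2$ and $\varepsilon_+=(\varepsilon_1+\varepsilon_2)/2$. Let $\varepsilon^\sigma$ be the pair of tangent weights at $\sigma$. Toric divisors carry their natural linearization, and $\xi|_\sigma$ is the weight of $\xi$ at $\sigma$.

A *lift* of a class in $\Lambda_k$ is a divisor $\xi=\sum\xi_\rho D_\rho$ in that class with all $2\xi_\rho\in\mathbb Z$. Consider the sheaves $E=I_1(\xi)e^a\oplus I_2(-\xi)e^{-a}$, where $I_1,I_2$ are $T$-invariant ideals of finite colength and $a$ is a new equivariant parameter. Put
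$$\delta_\xi(a)=\sum_{I_1,I_2}z^{\Delta(E)}\,\frac{f(u)\prod_j{\rm eu}(\mathcal G_je^{m_j})}{{\rm eu}(2-\chi(E,E))}.\tag{2.1}$$
For $f=\prod f_\sigma(u_\sigma)$ this factors as
$$\delta_\xi=z^{-\xi^2}\pi_\xi\prod_\sigma Z[f_\sigma](a+\xi|_\sigma,\,m+k|_\sigma;\,\varepsilon^\sigma),\tag{2.2}$$
where
$$\pi_\xi=\frac{\prod_\pm{\rm eu}\bigl(\chi(\mathcal O(\pm2\xi))e^{\pm2a}\bigr)}{\prod_{j,\pm}{\rm eu}\bigl(\chi(\mathcal O(\pm\xi+k_j+\frac12K))e^{m_j\pm a}\bigr)}$$
and $Z$ is Nekrasov's sum over pairs $Y=(Y_+,Y_-)$ of Young diagrams:
$$Z[f]=\sum_Y\frac{z^{|Y|}f(a^2-\hbar|Y|)}{{\rm eu}(T_Y)}\prod_{j,\pm}\ \prod_{(s,t)\in Y_\pm}\bigl(m_j\pm a-(s-\tfrac12)\varepsilon_1-(t-\tfrac12)\varepsilon_2\bigr).$$
Here $T_Y$ is the tangent space to the framed moduli space. Its weights have the form $w$ or $\pm2a+w$, with $w$ a character of $T$. The series $Z=Z[1]$ is homogeneous of degree $0$, even in $a$, symmetric in the $m_j$, and symmetric in the $\varepsilon_i$.

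We have $\delta_{-\xi}(-a)=\delta_\xi(a)$. Changing the lift shifts $a$ by half a character.

The series $z^{\xi^2}\delta_\xi/\pi_\xi$ consists of equivariant integrals over the compact varieties $S^{[n_1]}\times S^{[n_2]}$. All denominators in their integrands have nonzero $a$-weight. This gives a property that we use repeatedly:

> **(P)** The expansion of this series at $a=\infty$ has coefficients in $\mathbb C[m,\varepsilon]$.

Hence the denominator of each $z$-coefficient of $\delta_\xi$ is a product of forms $2a+w$ and $m_j\pm a+w/2$. Write ${\rm Res}^0$ for the sum of the residues at the zeros of all $2a+w$. Write ${\rm Res}^j$ for the same sum for the forms $m_j+a+w/2$. These sums do not depend on the lift. They are regular at $\varepsilon=0$, being integrals over fixed circles around $0$ and $-m_j$.

We write $[\ \cdot\ ]_{-1}$ for the coefficient of $a^{-1}$ at infinity. It is the sum of all finite residues.

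**2.2. Products of projective lines.** By Klyachko's description, a toric torsion free sheaf with generic fibre $V=\mathbb C^2$ is a compatible system of bifiltrations of $V$, one for each chart. The description holds in flat families, where the dimensions of the subspaces are locally constant. The fixed scheme $\mathfrak M_\Delta^T$ is the moduli scheme of stable toric sheaves, taken up to a character [Ko].

Fix the table of dimensions, up to twisting by equivariant line bundles. As in [GL, §3], it remains to choose one line in each connected one-dimensional zone, where zones of adjacent charts are glued along the common divisor. So the stack of toric sheaves with this table is $[X/GL(V)]$, with $X=\mathbb P(V)^N$.

Let $p_\rho\ge0$ be the number of one-dimensional steps in the filtration along $D_\rho$. If $p_\rho>0$, these steps give a line $L_\rho\subset V$, which is one of the coordinates on $X$. Slope stability is GIT stability for the points $L_\rho$ with weights $p_\rho\,HD_\rho$.

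Let the maximal torus of $SL(V)$ act on $V$ with weights $\pm a$. Its fixed points in $X$ are the split sheaves of 2.1 that have the given table. For them $|2\xi_\rho|=p_\rho$, and $L_\rho$ has weight $({\rm sgn}\,\xi_\rho)a$. For given $p=(p_\rho)$ and $\Delta$ there are finitely many split sheaves, hence finitely many tables.

At every $E\in X$, the stack description gives
$${\rm Ext}^1(E,E)^T-{\rm Hom}(E,E)^T=T_EX-{\rm End}\,V.$$
Since $\chi(E,E)^T$ has constant rank, the spaces ${\rm Ext}^2(E,E)^T$ form a vector bundle ${\rm Ob}$ on $X$. It is zero if $X$ contains a stable sheaf, because $-K$ is effective and nonzero. Let "mov" denote the part with nonzero $T$-weights, and put
$$\alpha_X=\frac{f(u)\,{\rm eu}({\rm Ob})\prod_j{\rm eu}(\mathcal G_je^{m_j})}{{\rm eu}(-\chi(E,E)^{\rm mov})}.$$
This is a class in the completed $SL(V)$-equivariant cohomology of $X$ over $\mathbb C(m,\varepsilon)$. The term of (2.1) belonging to a split sheaf $E\in X$ equals
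$$z^{\Delta}\,\frac{-4a^2\,\alpha_X|_E}{{\rm eu}(T_EX)}.\tag{2.3}$$

**2.2.1. LEMMA.** *Fix $p$ and a set $U$ of indices $\rho$ with $p_\rho>0$. For $\eta\in\{\pm1\}^U$, let $\delta_{p,\eta}$ be the sum of $\delta_\xi$ over the lifts with $|2\xi_\rho|=p_\rho$ for all $\rho$ and ${\rm sgn}\,\xi_\rho=\eta_\rho$ for $\rho\in U$. Then*
$$a^{|U|-2}\,\delta_{p,\eta}(a)\prod_{\rho\in U}\eta_\rho$$
*is regular at $a=0$, and its value there does not depend on $\eta$.*

PROOF. Push $z^\Delta\alpha_X$ forward along $(L_\rho)_{\rho\in U}:X\to\mathbb P(V)^U$, and sum over the tables with the given $p$. Call the resulting class $c$. By localization and (2.3),
$$\delta_{p,\eta}=-4a^2\,c|_\eta\Big/\prod_{\rho\in U}(-2\eta_\rho a).$$
Each $c|_\eta$ is a power series in $a$. Its constant term is independent of $\eta$ because $\mathbb P(V)^U$ is connected. $\Box$

**2.2.2. THEOREM.** *For general $H$,*
$$I^{\rm inst}(f)=-\frac12\sum_p\ \sum_{|2\xi_\rho|=p_\rho}{\rm sgn}(\xi H)\ {\rm Res}_{a=0}\,\delta_\xi(a).\tag{2.4}$$

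PROOF. By the Bott formula, (1.1) is the sum over all tables of $z^\Delta\int_{X/\!\!/SL(V)}\alpha_X$. There are no strictly semistable points, so the Jeffrey–Kirwan formula gives
$$\int_{X/\!\!/SL(V)}\alpha=-\frac12\sum_{E\ \rm fixed}{\rm sgn}\,\mu(E)\ {\rm Res}_{a=0}\frac{-4a^2\alpha|_E}{{\rm eu}(T_EX)}.$$
Here $\mu$ is the moment map, and the constant is checked on three points of equal weight. In our case $\mu(E)$ is a positive multiple of $\xi H$. Now use (2.3). $\Box$

**2.3. The full correlation function.** From now on $H$ is any real nef and big class, and (2.4) with ${\rm sgn}\,0=0$ defines $I^{\rm inst}$. Its $z$-adic convergence is proved in 4.5.2. We put
$$I^{\rm ab}(f)=\sum_{j=1}^4\sum_{\xi\in\Lambda_k}\bigl({\rm sgn}((\xi+k_j)H)-{\rm sgn}(\xi H)\bigr)\,{\rm Res}^j\delta_\xi .\tag{2.5}$$
This converges $z$-adically by the Hodge index theorem. When $\xi H<0$, the residue is the localization contribution of split sheaves with a nonzero section of $I_1(\xi+k_j+K/2)$. These are the reducible monopoles of the $j$-th flavour.

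**2.3.1. LEMMA.** *Let $F$ be the fibre class of a toric ruling of $S$, and suppose that $kF\in(\mathbb Z+\frac12)^4$. Then (2.4) converges and its coefficients are regular at $\varepsilon=0$. If $kF$ is moreover a unit vector, then*
$$I(f)=-\frac12\sum_{\xi\in\Lambda_k}\bigl({\rm sgn}(\xi H)-{\rm sgn}(\xi F)\bigr)\,[\delta_\xi]_{-1}.\tag{2.6}$$

PROOF. We have $\xi F\in\mathbb Z+\frac12$. Exactly two toric divisors have nonzero intersection number with $F$, and both are sections. So ${\rm sgn}(\xi F)={\rm sgn}\,\xi_\rho$, where $D_\rho$ is the section with the larger $p_\rho$. By 2.2.1 with $U=\{\rho\}$, the inner sum of (2.4) vanishes when $H$ is replaced by $F$. Subtracting it and collecting the lifts of each class, we get
$$I^{\rm inst}(f)=-\frac12\sum_{\xi\in\Lambda_k}\bigl({\rm sgn}(\xi H)-{\rm sgn}(\xi F)\bigr){\rm Res}^0\delta_\xi .$$

Let $\xi_\perp$ be the component of $\xi$ orthogonal to $H$ and $F$. When the two signs differ,
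$$-\xi^2=\frac{2|\xi H||\xi F|}{HF}+\frac{H^2(\xi F)^2}{(HF)^2}-\xi_\perp^2 .$$
Since $|\xi F|\ge\frac12$, this grows at least linearly in $\xi$. This proves the first assertion.

Now let $kF$ be a unit vector. If ${\rm Res}^j\delta_\xi\ne0$, then $\mathcal O(\xi+k_j+K/2)$ has nonzero $H^0$ or nonzero $H^2$. In the first case $(\xi+k_j)H\ge-KH/2>0$ and $(\xi+k_j)F\ge1$, so $\xi F>0$. In the second case both signs are reversed, by Serre duality.

Thus ${\rm sgn}((\xi+k_j)H)$ may be replaced by ${\rm sgn}(\xi F)$ in (2.5). In (2.6), the poles near $a=m_j$ contribute as much as those near $a=-m_j$, because $\delta_{-\xi}(-a)=\delta_\xi(a)$. Together they give (2.5). $\Box$

## §3. Blowing up a fixed point

**3.1. The blow-up sum.** Let $\widehat S$ be the blow-up of $S$ at $\sigma$, with exceptional curve $C$ and flux $k+lC$, where $l\in P$. Its classes are $\xi+nC$ with $\xi\in\Lambda_k$ and $n\in\mathbb Z+\frac12+l_1$.

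If $(a,m;\varepsilon_1,\varepsilon_2)$ are the local variables at $\sigma$, then those at the two fixed points of $C$ are
$$(a+n\varepsilon_1,\ m+l\varepsilon_1;\ \varepsilon_1,\ \varepsilon_2-\varepsilon_1),\qquad(a+n\varepsilon_2,\ m+l\varepsilon_2;\ \varepsilon_1-\varepsilon_2,\ \varepsilon_2).$$
A superscript $(1)$ or $(2)$ denotes evaluation at these arguments.

For a line bundle $A$ on $S$ we have $\chi(\widehat S,A(iC))=\chi(S,A)-A|_\sigma W_i$, where
$$W_i=\sum_{s,t\ge0,\ s+t<-i}e^{-s\varepsilon_1-t\varepsilon_2}\quad(i\le0),\qquad W_i=\sum_{s,t\ge1,\ s+t\le i}e^{s\varepsilon_1+t\varepsilon_2}\quad(i>0).$$
The rank of $W_i$ is $i(i-1)/2$.

Let $f$ be a homogeneous polynomial in $u^{(1)}$, of degree $2$, and in
$$\mu_C=\int_C{\rm ch}_2\,\mathcal E=\sum_i\varepsilon_iu^{(i)}/\hbar^{(i)},$$
of degree $1$. Then $\sum_n\delta_{\xi+nC}$ is obtained from (2.2) by replacing the factor at $\sigma$ with
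$$B_l[f]=\sum_nz^{n^2}\,\frac{\prod_{j,\pm}{\rm eu}(W_{\pm n+l_j+1/2}\,e^{m_j-\varepsilon_+\pm a})}{\prod_\pm{\rm eu}(W_{\pm2n}\,e^{\pm2a})}\,(Z^{(1)}Z^{(2)})[f].\tag{3.1}$$
This series is even in $a$ and homogeneous of degree $|l|^2-1+\deg f$.

**3.1.1. THEOREM.** *There is a series $\Omega\in\mathbb C[m,\varepsilon,u][[z^{1/4}]]$, homogeneous of degree $|l|^2-1+\deg f$, such that $B_l[f]=Z[\Omega]$.*

PROOF. We construct $\Omega$ order by order. Let $\Omega'$ be a partial sum, and let $z^t\varphi(a)$ be the leading term of $G=B_l[f]-Z[\Omega']$. It suffices to prove that $\varphi\in\mathbb C[m,\varepsilon,a^2]$, since $Z[u^i]=a^{2i}+O(z)$.

The possible poles of $\varphi$ in $a$ are the points $(\pm p_1\varepsilon_1\pm p_2\varepsilon_2)/2$ with integers $p_1,p_2\ge0$. Take $S=\mathbb P_2$, $\sigma=D_1\cap D_2$ and $\xi=(\pm p_1D_1\pm p_2D_2)/2$. Choose a flux supported on $D_3$ such that $\xi\in\Lambda_k$.

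Let $\delta^G_\xi$ be (2.2) with the factor $G$ at $\sigma$ and the factors $Z$ elsewhere. Its leading term is
$$z^{t-\xi^2}\,\pi_\xi(a)\,\varphi(a+\xi|_\sigma).$$
Apply 2.2.1 on $S$ and on $\widehat S$, summing over $p_C$ in the second case. It follows that $\delta^G_\xi$ satisfies the conclusion of 2.2.1 for $U=\{\rho\in\{1,2\}:p_\rho>0\}$.

The order of $\pi_\xi$ at $a=0$ is the multiplicity of the trivial character in $\chi(\mathcal O(2\xi))+\chi(\mathcal O(-2\xi))$. Since $\xi_3=0$, it is the number of effective divisors among $2\xi$ and $-2\xi$. There are three cases.

- If $|U|\le1$, then $\pi_\xi$ has order $2-|U|$, and $\delta_\xi^G$ has at least this order.
- If $\xi_1\xi_2<0$, then $\pi_\xi$ has order $0$, and $\delta^G_\xi$ is regular.
- If $\xi_1\xi_2>0$, then $\pi_\xi$ has order $1$. The lemma gives $\delta^G_\xi(0)=-\delta^G_{\xi'}(0)$ for $\xi'=\xi_1D_1-\xi_2D_2$. The right side starts at order $t-\xi'^2>t-\xi^2$ in $z$, or later. So the leading term of $\delta_\xi^G$ vanishes at $a=0$.

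In each case $\varphi$ is regular at $\xi|_\sigma$. So $\varphi$ is an even polynomial in $a$. It is also the leading coefficient of $G/Z=\delta^G_\xi/\delta_\xi$. By (P) for $S$ and $\widehat S$, its coefficients lie in $\mathbb C[m,\varepsilon]$. $\Box$

## §4. Expansion at large $a$

**4.1. The normalized local function.** For $x^{(i)}=x+v\varepsilon_i$ and $x'^{(i)}=x'+v'\varepsilon_i$, a direct calculation gives
$$\sum_i\frac{x^{(i)}x'^{(i)}}{\hbar^{(i)}}=\frac{xx'}\hbar-vv',\qquad\sum_i\frac{\varepsilon_i\,x^{(i)}x'^{(i)}}{\hbar^{(i)}}=-xv'-x'v-2vv'\varepsilon_+.\tag{4.1}$$
For $x=a,\ m_j,\ \varepsilon_+$ we have $v=n,\ l_j,\ -\frac12$ respectively.

**4.1.1. LEMMA.** *The expansion of $\hbar\log Z$ at $a=\infty$ has coefficients in $\mathbb C[m,\varepsilon]$.*

PROOF. Let $\varphi$ be the coefficient of a power of $z$ in $\log Z$. The Hilbert schemes of $\mathbb C^2$ are proper over the symmetric products. So the expansion of $\varphi$ has poles only along $\varepsilon_1\varepsilon_2=0$, and they have bounded order.

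By (P) for $S$ and $\widehat S$, the expansion of $\varphi^{(1)}+\varphi^{(2)}-\varphi$ has polynomial coefficients. The term $\varphi^{(2)}$ is regular along $\varepsilon_1=0$. Suppose that $\varphi=\varphi_0\varepsilon_1^{-t}+\cdots$ with $t\ge2$. The coefficient of $\varepsilon_1^{1-t}$ gives
$$(n\partial_a+l\cdot\partial_m-\partial_{\varepsilon_2})\varphi_0=0$$
for all admissible $(n,l)$. So $\varphi_0$ is constant. It is homogeneous of degree $t$, hence zero. The same argument applies to $\varepsilon_2$. $\Box$

By homogeneity,
$$\hbar\log Z=F_2(z)a^2+F_0+O(a^{-2}),$$
where $F_0$ is a quadratic form in $(m,\varepsilon)$ whose coefficients vanish at $z=0$. Until 4.2.1 is proved, we *define* $q$ by $16q=ze^{-F_2}$. Put $N=e^{F_0/\hbar}$ and $\mathsf d=q\,\partial/\partial q$.

The factor $\pi_\xi$ also splits into local factors. Put
$$\lambda(x)=\frac{\partial_x^2}{4\sinh(\varepsilon_1\partial_x/2)\sinh(\varepsilon_2\partial_x/2)}\Bigl(\tfrac12x^2\log x-\tfrac34x^2\Bigr),\qquad\Pi=\sum_\pm\lambda(2a\pm\varepsilon_+)-\sum_{j,\pm}\lambda(a\pm m_j).$$
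Taylor expansion gives
$$\Pi=\frac{a^2}\hbar\log16+\nu\log a+\frac{4\varepsilon_+^2+\hbar}{6\hbar}\log2+O(a^{-2}),\qquad\nu=\frac{2\varepsilon_+^2-|m|^2}\hbar-\frac12,$$
and $\hbar\Pi$ has polynomial coefficients.

For an equivariant line bundle $\mathcal O(A+K/2)$, the Lefschetz formula says that
$$\log{\rm eu}\bigl(\chi(\mathcal O(A+\tfrac12K))e^x\bigr)=\sum_\sigma\lambda(x+A|_\sigma;\varepsilon^\sigma).$$
In the factors of $\pi_\xi$ containing $-a$, we first extract a sign from each weight and count these signs by Riemann–Roch. The result is
$$\pi_\xi=-\varsigma(\xi)\exp\sum_\sigma\Pi_\sigma,\qquad\varsigma(\xi)=(-1)^{\xi(K+\beta)+(K^2-k^2)/2}.$$
A subscript $\sigma$ denotes evaluation at the arguments in (2.2). Define
$$\mathcal Z[f]=2^{-(4\varepsilon_+^2+\hbar)/6\hbar}\,N^{-1}z^{-a^2/\hbar}e^\Pi Z[f],\qquad\mathcal Z=\mathcal Z[1]=q^{-a^2/\hbar}a^\nu\bigl(1+O(a^{-2})\bigr).\tag{4.2}$$
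By Noether's formula, $\sum\nu_\sigma=K^2-6-k^2$ and
$$\delta_\xi=-4\,\varsigma(\xi)\prod_\sigma N_\sigma\,\mathcal Z[f_\sigma]_\sigma.\tag{4.3}$$

On the blow-up, $\varsigma(\xi+nC)=\varsigma(\xi)\varsigma_l(n)$ with $\varsigma_l(n)=(-1)^{(|l|^2-1)/2-n(1+\sum l_j)}$. So 3.1.1 becomes
$$\sum_n\varsigma_l(n)\,(\mathcal Z^{(1)}\mathcal Z^{(2)})[f]=\frac N{N^{(1)}N^{(2)}}\,\mathcal Z[\Omega].\tag{4.4}$$
By (4.1), the fraction depends only on $q$ and $l$, and
$$\frac{\mathcal Z^{(1)}\mathcal Z^{(2)}}{\mathcal Z}=q^{n^2}a^{|l|^2-1}\Bigl(1+\frac{2n(l\cdot m+|l|^2\varepsilon_+)}a+O(a^{-2})\Bigr).\tag{4.5}$$
For a unit vector $l$ put $\theta_l=\sum\varsigma_l(n)q^{n^2}$. It is one of $\pm\theta_2,\theta_3,\theta_4$.

**4.2. The leading terms.**

**4.2.1. LEMMA.** *We have $z^{1/4}=\theta_2/\theta_3$ and, with $s=\sum m_j$,*
$$F_0=2(|m|^2-2\varepsilon_+^2)\log\theta_3+(s-2\varepsilon_+)^2\log(\theta_4/\theta_3).$$
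*In particular, the prefactor in (1.2) is $\prod N_\sigma^{-1}$.*

PROOF. For a unit vector $l$ and $f=1$, the series $\Omega=\Omega_l$ depends only on $z$. To find it, put $m_1=\varepsilon_+-a$ and $m_2=\varepsilon_++a$. The first box of either diagram then contributes a zero factor, so $Z=1$.

The character $W_i$ contains the trivial weight when $i<0$. Hence, if $l_1+l_2=-1$, only the term $n=-l_1-\frac12$ survives in (3.1). In that term only the empty diagrams contribute. This gives
$$\Omega_l=1\ \text{ for }l=\tfrac12(-1,-1,\pm1,\pm1),\qquad\Omega_l=z^{1/4}\ \text{ for }l=(-1,0,0,0).$$

By symmetry, $F_0=A_1|m|^2+A_2s^2+A_3s\varepsilon_++A_4\varepsilon_+^2+A_5\hbar$. Put $A_0=-A_1-A_4/4+A_5$ and $b=\sum l_j$. The leading term of (4.4) is
$$\log(\Omega_l/\theta_l)=A_0-A_2b^2+A_3b/2.$$
The half-integral fluxes above have $b=-2,-1,0$ and $\theta_l=\theta_4,\theta_3,\theta_4$. The integral one has $b=-1$ and $\theta_l=\theta_2$. Therefore
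$$z^{1/4}=\theta_2/\theta_3,\qquad A_0=-\log\theta_4,\qquad A_2=\log(\theta_4/\theta_3),\qquad A_3=-4A_2.$$

Next take $l=-\frac12(1,1,1,1)$ and $f=\mu_C$. Then $\Omega$ is linear in $(m,\varepsilon)$ and symmetric in $m$. By the same substitution it vanishes on $m_1+m_2=2\varepsilon_+$. So $\Omega=0$.

Inserting $u$ amounts to applying $-\hbar z\partial_z$ to $N\mathcal Z$. Hence
$$\sum_n(-1)^n\mathcal Z^{(1)}\mathcal Z^{(2)}\sum_i\varepsilon_i\,\mathsf d\log(N^{(i)}\mathcal Z^{(i)})=0.$$
By (4.1), the inner sum is $2an+2n^2\varepsilon_++\sum\varepsilon_i\mathsf dF_0^{(i)}/\hbar^{(i)}+O(a^{-2})$. Divide by $\mathcal Z$, take the coefficient of $a^0$ using (4.5), and integrate in $q$:
$$(6\varepsilon_+-2s)\log\theta_4+(A_1+4A_2)(s-2\varepsilon_+)+\tfrac12A_3s+(\tfrac12A_4+2A_5)\varepsilon_+=0.$$
Together with the value of $A_0$, this gives $A_1=2\log\theta_3$, $A_4=4\log\theta_4-8\log\theta_3$ and $A_5=0$. $\Box$

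**4.3. Theta series.** Let $E_2,E_4$ be the Eisenstein series with constant term $1$. Consider the following power series in $x\in\Lambda\otimes\mathbb C$:
$$\Theta_k(x;\tau)=e^{E_2x^2/24}\sum_{\xi\in\Lambda_k}\varsigma(\xi)\,\varrho(\xi,x)\,q^{-\xi^2}e^{\xi x}.$$
We use it in two cases.

(i) The lattice is $\mathbb ZC$, with $K=C$, $k=lC$ and $\varrho=1$.

(ii) The lattice is ${\rm Pic}\,S$, the class $F$ is as in 2.3.1, $h=H/\sqrt{H^2}$, and
$$\varrho={\rm erf}\Bigl(\sqrt{2\pi y}\,\bigl(\xi+\tfrac x{4\pi y}\bigr)h\Bigr)-{\rm sgn}(\xi F).$$

Let $(\gamma,g)\in\mathfrak D$. In case (ii), assume that both $kF$ and $gkF$ are half-integral. Then
$$\Theta_{gk}(x/J;\gamma\tau)=\zeta\,J^{{\rm rk}\Lambda/2}\,\Theta_k(x;\tau).\tag{4.6}$$

Indeed, up to a root of unity, the sum is a theta series with characteristics $\frac12(K+2k_1)$ and $\frac12(K+\beta)$. The lattice is unimodular and $K$ is a characteristic vector. So $\gamma$ acts on $(2k_1,\beta)$ modulo $2$ by right multiplication, as in the definition of $\mathfrak D$. The factor $e^{E_2x^2/24}$ cancels the usual exponential factor in the transformation law.

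In case (i) the law is Jacobi's. In case (ii) it is [Zw, Proposition 2.7] for the form $-\xi^2/2$, the vector $h$ and the cusp $F$. Zwegers' function is real analytic in the elliptic variable near our characteristic, since $\xi F\neq0$, and our sum is its holomorphic Taylor series. For general $\gamma$, compose his laws for the generators at a general value of the elliptic variable and pass to the limit.

Fix a word for $\gamma$ in the generators and a branch of $J^{1/2}$. Each step contributes an eighth root of unity given by the classical formulas, with one extra constant factor per inversion in case (ii). The classical factors are multiplicative in orthogonal sums and do not involve $h$ or $F$. So the same product defines $\zeta(S,k)$ for every $S$ and $k$, and
$$\zeta(\widehat S,k+lC)=\zeta(S,k)\,\zeta(l),$$
where $\zeta(l)$ is the multiplier in case (i).

**4.4. Modularity of the local function.** Call $\varphi\in\mathcal H[m]\otimes\mathbb C(\varepsilon)$ *covariant of weight $w$* if $\varphi(gm;\gamma\tau)=J^w\varphi(m;\tau)$ for all $(\gamma,g)\in\mathfrak D$. Define $\Psi$ by
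$$\mathcal Z=\mathsf T\Psi,\qquad\mathsf T=q^{-a^2/\hbar}\exp(\hbar E_2\partial_a^2/24).$$
For a polynomial $Q(n)$ put
$$\vartheta_l[Q]=\sum_n\varsigma_l(n)\,q^{n^2}\bigl(e^{-E_2\partial_n^2/24}Q\bigr)(n).$$
By (4.6), $\vartheta_{gl}[n^t](\gamma\tau)=\zeta(l)J^{t+1/2}\vartheta_l[n^t](\tau)$. Since $\sum\hbar^{(i)}\partial^2_{a^{(i)}}=\hbar\partial_a^2-\partial_n^2$, we have
$$\sum_n\varsigma_l(n)\,(\mathsf T\Psi')^{(1)}(\mathsf T\Psi)^{(2)}=\mathsf T\,\vartheta_l[\Psi'^{(1)}\Psi^{(2)}]\tag{4.7}$$
whenever $a^{-\nu}\Psi'$ is a Laurent series in $1/a$.

**4.4.1. THEOREM.** *The coefficient of $a^{\nu-2i}$ in $\Psi$ is covariant of weight $2i$.*

PROOF. Under the flow $\partial_t=\hbar\partial_a^2$, a function $e^{G/\hbar}$ evolves by $\partial_tG=(\partial_aG)^2+\hbar\partial_a^2G$. Together with 4.1.1, this shows that
$$\Psi=a^\nu\exp\Bigl(\hbar^{-1}\sum_{i\ge1}\varphi_ia^{-2i}\Bigr).$$
Each $\varphi_i$ is a homogeneous polynomial of degree $2i+2$ in $(m,\varepsilon)$, symmetric in $\varepsilon_1,\varepsilon_2$, with coefficients in $\mathbb C[[q]]$.

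For $l=0$ the series $\Omega$ has degree $-1$, so it vanishes. Thus (4.4), (4.5) and (4.7) give
$$\vartheta_l[\Psi^{(1)}\Psi^{(2)}]=\theta_l\Psi\quad(|l|=1),\qquad\vartheta_0[\Psi^{(1)}\Psi^{(2)}]=0.$$
Define linear operators
$$\mathsf L_l\varphi=\frac{\varphi^{(1)}}{\hbar^{(1)}}+\frac{\varphi^{(2)}}{\hbar^{(2)}}-\frac\varphi\hbar\quad(|l|=1),\qquad\mathsf L_0\varphi=\frac{\varphi(m;\varepsilon_1,\varepsilon_2-\varepsilon_1)-\varphi(m;\varepsilon_1-\varepsilon_2,\varepsilon_2)}{\varepsilon_2-\varepsilon_1}.$$

Take the coefficient of $a^{\nu-2i}$ in the first equation and divide by $\theta_l$. Take the coefficient of $a^{\nu-2i-2}$ in the second and divide by $-2i\,\vartheta_0[n]$. Both divisors are units of $\mathcal H$, since $\vartheta_0[n]=\pm\frac12\theta_2\theta_3\theta_4$. For $l=0$ the term $1/a$ in (4.5) is absent. We therefore obtain equations
$$\mathsf L_l\varphi_i=Y_l\qquad(|l|\le1).$$
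Here $Y_l$ is a polynomial in the values of $\varphi_1,\dots,\varphi_{i-1}$ and in ratios of the $\vartheta_l[n^t]$. Every power of $n$ comes with the same power of $1/a$, so $Y_l$ has total weight $2i$. By induction, $Y_l$ converges and $Y_{gl}(gm;\gamma\tau)=J^{2i}Y_l(m;\tau)$.

It now suffices to show that the $\mathsf L_l$ have no common kernel on homogeneous polynomials of degree at least $3$ that are symmetric in $\varepsilon_1,\varepsilon_2$. A left inverse then shows that $\varphi_i$ converges, and $\varphi_i(gm;\gamma\tau)-J^{2i}\varphi_i(m;\tau)$ lies in the kernel.

Let $\varphi$ be in the common kernel, and let $\varphi'$ be its part of highest degree in $m$. The equation $\mathsf L_0\varphi=0$ and the top part of $\mathsf L_l\varphi=0$ give
$$\varphi'(m;\varepsilon_1,\varepsilon_2-\varepsilon_1)=\varphi'(m;\varepsilon_1-\varepsilon_2,\varepsilon_2)=\varphi'(m;\varepsilon_1,\varepsilon_2).$$
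So $\varphi'$ does not depend on $\varepsilon$. The next part of $\varphi$ has the form $c(m)\varepsilon_+$, and $\mathsf L_0\varphi=0$ forces $c=0$.

Two degrees below the top, $\mathsf L_l\varphi=0$ now says that $(l\cdot\partial_m)^2\varphi'$ is the same for all 24 unit vectors. Hence the Hessian of $\varphi'$ is a scalar matrix. In degree at least $3$ this implies $\varphi'=0$. $\Box$

**4.5. Covariant Donaldson classes.** Put $u^{[0]}=1$ and
$$u^{[r+1]}=\Bigl(\theta_4^4\,u+(\mathsf dF_0)+\tfrac16E_2\,(2\varepsilon_+^2-|m|^2+2r\hbar)-\hbar\,\mathsf d\Bigr)u^{[r]}.\tag{4.8}$$
In (1.2) these polynomials are evaluated at $(u_\sigma,\,m+k|_\sigma;\,\varepsilon^\sigma)$. Write $\mathcal Z_r=\mathcal Z[u^{[r]}]=\mathsf T\Psi_r$. Since $\mathsf d=\theta_4^4\,z\partial_z$, definition (4.8) says that
$$\mathcal Z_{r+1}=\hbar\bigl(-\mathsf d+\tfrac16(\nu+2r+\tfrac12)E_2\bigr)\mathcal Z_r.$$
Conjugating by $\mathsf T$ and using $\mathsf dE_2=(E_2^2-E_4)/6$, we get
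$$\Psi_{r+1}=\Bigl(a^2-\hbar\bigl(\mathsf d+\tfrac16E_2(a\partial_a-\nu-2r)\bigr)+\tfrac1{144}\hbar^2E_4\partial_a^2\Bigr)\Psi_r.$$
The middle operator acts on each coefficient as the Serre derivative. So the coefficient of $a^{\nu+2r-2i}$ in $\Psi_r$ is covariant of weight $2i$, and the leading coefficient is $1$.

**4.5.1. LEMMA.** *For every $l\in P$ and $r\ge0$ there is a finite expansion*
$$\sum_n\varsigma_l(n)\,\mathcal Z_r^{(1)}\mathcal Z^{(2)}=\sum_jc_{l,r,j}\,\mathcal Z_j,\qquad c_{l,r,j}\in\mathcal H[m,\varepsilon],\tag{4.9}$$
*whose coefficients satisfy*
$$c_{gl,r,j}(gm;\gamma\tau)=\zeta(l)\,J^{|l|^2-1/2+2r-2j}\,c_{l,r,j}(m;\tau).$$
*If $l$ is a unit vector, then $j\le r$ and $c_{l,r,r}=\theta_l$.*

PROOF. Use (4.4), and expand $\Omega$ in the basis $u^{[j]}$. This gives (4.9) with formal series in $q$ whose coefficients are polynomials of degree $|l|^2-1+2r-2j$ in $(m,\varepsilon)$.

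By (4.7), we have $\vartheta_l[\Psi_r^{(1)}\Psi^{(2)}]=\sum c_{l,r,j}\Psi_j$. On the left, the coefficient of $a^{\nu+|l|^2-1+2r-t}$ converges and has weight $t+\frac12$ with multiplier $\zeta(l)$. Since $\Psi_j=a^{\nu+2j}+\cdots$, the assertions follow by descending induction on $j$. $\Box$

Call a fixed point $\sigma$ *planar* if there is a birational toric morphism $S\to\mathbb P_2$ that is an isomorphism near $\sigma$. Let $L$ be the pull-back of a line. Then $F=L-C$ is the fibre class of a toric ruling of $\widehat S$, and
$$(k+lC)F=kL+l.$$
Every fixed point becomes planar after toric blow-ups away from it. To see this, take a common smooth refinement of the fan of $S$ and the fan of $\mathbb P_2$ that contains the cone $\sigma$, leaving that cone intact.

**4.5.2. COROLLARY.** *The series (2.4) always converges $z$-adically, and the coefficients of $\Phi^r_k$ are regular at $\varepsilon=0$. Pull $H$ back to $\widehat S$, and fix the insertions away from $\sigma$. Then*
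$$\Phi^{(r,0)}_{\widehat S,\,k+lC}=\sum_j(c_{l,r,j})_\sigma\,\Phi^j_{S,k},\tag{4.10}$$
*where the superscripts are the insertions at the two points of $C$ and at $\sigma$.*

PROOF. The signs in (2.4) and (2.5) do not depend on $n$. So (4.9) gives (4.10) separately for each $p$ in (2.4), after summation over $p_C$, and for each $\xi$ in (2.5).

For a unit vector $l$ this system is triangular with invertible diagonal. Convergence and regularity therefore descend from $\widehat S$ to $S$. Using unit fluxes, make a point planar and blow it up, choosing the last flux so that $kL+l$ is half-integral. Now apply 2.3.1. $\Box$

## §5. Proof of S-duality

**5.1. The completion.** Choose the lifts of classes linearly over $\mathbb Q$, and put
$$R(\xi)=\Bigl[\,q^{\xi^2}\prod_\sigma(\mathcal Z_{r_\sigma})_\sigma\Bigr]_{-1}.\tag{5.1}$$
This does not depend on the lift, since a shift of $a$ preserves $[\ \cdot\ ]_{-1}$. It is a polynomial in $\xi$ of degree at most
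$$d=K^2-5-k^2+2|r|.$$
In particular it is zero if $d<0$. By (P) and 4.5, its coefficients lie in $\mathcal H[m,\varepsilon]$.

Let $\partial_h$ be the derivative in the direction $h=H/\sqrt{H^2}$. We define
$$\widehat\Phi^r_k-\Phi^r_k=2\sum_{\xi\in\Lambda_k}\varsigma(\xi)\,q^{-\xi^2}\Bigl(\sum_{j\ge0}\frac{{\rm erf}^{(j)}(\sqrt{2\pi y}\;\xi h)}{j!\,(8\pi y)^{j/2}}\,\partial_h^jR(\xi)-{\rm sgn}(\xi h)R(\xi)\Bigr).\tag{5.2}$$
The series converges because $2(\xi h)^2-\xi^2$ is positive definite.

Identity (4.9) holds for arbitrary $\xi$, so it can be differentiated along $h$. Hence (4.10) also holds for the completed functions.

**5.1.1. LEMMA.** *Theorem 1.2.1 holds for $k$ and $(\gamma,g)$ if $S$ has a toric ruling for which $kF$ and $gkF$ are half-integral unit vectors.*

PROOF. By (2.6), (4.3) and 4.2.1,
$$\Phi^r_k=2\sum_{\xi\in\Lambda_k}\bigl({\rm sgn}(\xi H)-{\rm sgn}(\xi F)\bigr)\,\varsigma(\xi)\,q^{-\xi^2}R(\xi).\tag{5.3}$$
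This lies in $\mathcal H[m,\varepsilon]$ by the estimate in the proof of 2.3.1.

Give the space of vectors $(a_\sigma)$ the quadratic form $\sum a_\sigma^2/\hbar_\sigma$. By localization, it restricts to the intersection form on the vectors $(\xi|_\sigma)$. Their orthogonal complement is a nondegenerate plane containing the null vector $(1,\dots,1)$. So there are coordinates
$$a_\sigma=a+\xi|_\sigma+b\,v_\sigma$$
in which the form is $\xi^2+2ab$. Dually,
$$\sum_\sigma\hbar_\sigma\partial^2_{a_\sigma}=\nabla_\xi^2+2\partial_a\partial_b,$$
where $\nabla_\xi^2$ is the Laplacian of the intersection form.

A derivative in $a$ has no term $a^{-1}$. Therefore
$$R=e^{E_2\nabla_\xi^2/24}R_0,\qquad R_0(\xi)=\Bigl[\prod_\sigma(\Psi_{r_\sigma})_\sigma\Bigr]_{-1}.$$
By 4.5, the part of $R_0$ of degree $t$ in $\xi$ is multiplied by $J^{d-t}$ when $(k,m,\tau)$ is replaced by $(gk,gm,\gamma\tau)$.

Normalize $\partial_x$ so that $R_0(\partial_x)e^{\xi x}=R_0(\xi)e^{\xi x}$. By the Leibniz rule, (5.2) and (5.3) combine to
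$$\widehat\Phi^r_k=2\,R_0(\partial_x)\,\Theta_k(x;\tau)\big|_{x=0}.$$
By (4.6), the Taylor coefficients of $\Theta_k$ of degree $t$ have weight $t+\frac12{\rm rk}\,\Lambda$. Since ${\rm rk}\,\Lambda=10-K^2$, the total weight is $d+5-K^2/2=K^2/2-k^2+2|r|$. $\Box$

**5.2. The blow-up factors generate the unit ideal.** For a general flux, reaching the situation of 5.1.1 requires a blow-up with a large $l$. We then have to recover $\Phi_S$ from (4.10). We study this problem first at $\varepsilon=0$. Put
$$\omega_l(x)=\sum_jc_{l,0,j}\big|_{\varepsilon=0}\;x^j\ \in\ \mathcal H[m][x].$$

The recursion in 4.5 shows that $\mathcal Z_r/\mathcal Z$ is regular at $\varepsilon=0$. Its value there is $x(a)^r$, for a fixed series $x(a)=a^2+O(1)$. Dividing (4.9) by $\mathcal Z$, we conclude that
$$\sum_jc_{l,r,j}\big|_{\varepsilon=0}\;x^j=x^r\omega_l(x).\tag{5.4}$$

If $l$ is a root, then $\omega_l$ has degree $1$ in $m$ and does not involve $x$. Formula (4.5) gives
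$$\omega_l=\pm\theta_2\theta_3\theta_4\;l\cdot m,$$
which is a unit of $\mathcal A$.

**5.2.1. LEMMA.** *Let $l,l',t\in P$, and suppose that $l-l'$ and $l+l'-2t$ are roots. Then $\omega_t^2$ lies in the ideal $(\omega_l,\omega_{l'})$ of $\mathcal A[x]$.*

PROOF. The element $(1,-1)$ belongs to $\mathfrak D$. So the $\varphi_i$ of 4.4.1 are even in $m$, hence even in $\varepsilon$. It follows that $\hbar\log\mathcal Z=G(a,m)+O(\varepsilon^2)$. By (4.1) and (4.9),
$$\omega_l(x(a))=M(a)\sum_n\varsigma_l(n)\exp\bigl(-\tfrac12(n\partial_a+l\cdot\partial_m)^2G\bigr),$$
where $M$ does not depend on $l$.

The exponent is a quadratic form in $(n,l)$. Its $n^2$ coefficient is $\pi i\tilde\tau$, with $\tilde\tau=\tau+O(a^{-2})$, and its mixed coefficients are $O(a^{-1})$. Substitute $n=n_0+l_1$ with $n_0\in\mathbb Z+\frac12$. Then, as series in $1/a$,
$$\omega_l(x(a))=\zeta_l\,M(a)\,e^{Q(l)}\,\theta_1(v(l);\tilde\tau).$$
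Here $\zeta_l$ is a root of unity, $Q$ is a quadratic form, $v$ is linear, and $\theta_1$ is the odd Jacobi theta function.

The Weierstrass identity is
$$\theta_1(v_0)^2\,\theta_1(v_1+v_2)\theta_1(v_2-v_1)=\theta_1(v_2)^2\,\theta_1(v_0+v_1)\theta_1(v_0-v_1)-\theta_1(v_1)^2\,\theta_1(v_0+v_2)\theta_1(v_0-v_2).$$
Apply it with $v_0=v(t)$, $v_1=v(l-t)$ and $v_2=v(l'-t)$. By the parallelogram law, the factors $e^Q$ are the same in all three terms. So
$$\omega_t^2\,\omega_{l+l'-2t}\,\omega_{l'-l}\in(\omega_l,\omega_{l'}).$$
This holds in $\mathcal H[m][x]$, because the powers of $x(a)$ are linearly independent. The last two factors on the left are units of $\mathcal A$. $\Box$

**5.2.2. LEMMA.** *For every $l_0\in P$ and every class $\mathcal K$ of unit vectors, the eight polynomials $\omega_l$ with $l\in l_0+\mathcal K$ generate the unit ideal of $\mathcal A[x]$.*

PROOF. Suppose that they lie in a prime ideal $\mathfrak p$, and put $\Sigma=\{l:\omega_l\in\mathfrak p\}$. Call $p\in P$ a *centre* if $p+\mathcal K'\subset\Sigma$ for some class $\mathcal K'$. Then $l_0$ is a centre.

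Let $\kappa,\kappa'$ be orthogonal unit vectors with $p+\kappa,\ p+\kappa'\in\Sigma$. By 5.2.1, the set $\Sigma$ also contains

(a) the point $p+\kappa+\kappa'$;

(b) every point $p+t$, where $t$ is a unit vector with $t\cdot\kappa=t\cdot\kappa'=\frac12$.

Every root is a sum of two orthogonal vectors from any given class. So by (a), if $p$ is a centre, then $p+\alpha\in\Sigma$ for all roots $\alpha$.

Unit vectors from different classes have scalar product $\pm\frac12$. So by (b), if $p\pm\kappa$ and $p\pm\kappa'$ lie in $\Sigma$, then $p$ is a centre.

Now let $p$ be a centre and $t$ a unit vector. Choose $\kappa,\kappa'$ in the class of $t$, orthogonal to $t$ and to each other. The vectors $t\pm\kappa$ and $t\pm\kappa'$ are roots, so $p+t$ is a centre.

The unit vectors generate $P$. Hence every point is a centre, and $\Sigma=P$. This is impossible, since $\omega_\alpha$ is a unit for every root $\alpha$. $\Box$

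**5.3. Proof of Theorem 1.2.1.** Fix $(\gamma,g)\in\mathfrak D$. Two of the three classes are half-integral, so there is a class $\mathcal K$ such that both $\mathcal K$ and $g\mathcal K$ are half-integral.

Suppose first that $S$ has a planar point $\sigma$. Fix the insertions away from $\sigma$, and let the superscript denote the insertion at $\sigma$. For $l\in-kL+\mathcal K$, the surface $\widehat S$ with flux $k+lC$ satisfies the hypothesis of 5.1.1. Therefore
$$\sum_j(c_{l,r,j})_\sigma\,\Phi^j_k\in\mathcal H[m,\varepsilon]\qquad\text{for all }l\in-kL+\mathcal K\text{ and }r\ge0.\tag{5.5}$$

By (5.4) and 5.2.2, for each $r$ some finite $\mathcal A$-linear combination of these expressions has the form
$$\Phi^r_k+\sum_jb_{rj}\,\Phi^j_k,\qquad b_{rj}\in(\varepsilon_1,\varepsilon_2)\,\mathcal A[\varepsilon].\tag{5.6}$$
All $\Phi_k^j$ are regular at $\varepsilon=0$ by 4.5.2. Induction on the order in $\varepsilon$, for all $r$ at once, gives $\Phi^r_k\in\mathcal A[[\varepsilon]]$. The same argument with $g\mathcal K$ applies to $gk$.

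Let $\mathcal D^j$ be the defect in (1.3):
$$\mathcal D^j=J^{-w_j}\,\widehat\Phi^j_{gk}(gm;\gamma\tau)-\zeta(S,k)\,\widehat\Phi^j_k(m;\tau),$$
where $w_j$ is the asserted weight. Combine the completed form of (4.10), the law for $c_{l,r,j}$ in 4.5.1, and 5.1.1 on $\widehat S$. The weights add up correctly, and $\zeta(\widehat S,k+lC)=\zeta(S,k)\zeta(l)$. We obtain
$$\sum_j(c_{l,r,j})_\sigma\,\mathcal D^j=0$$
for the same $l$ and $r$ as in (5.5). The combination (5.6) gives $\mathcal D^r=-\sum b_{rj}\mathcal D^j$. By induction on the order in $\varepsilon$, all $\mathcal D^r$ vanish.

An arbitrary $S$ acquires a planar point after toric blow-ups, to which we give unit fluxes. For a unit flux, (4.10) is triangular with invertible diagonal $\theta_l$. So both assertions of the theorem descend through each of these blow-ups. $\Box$

## §6. Some calculations on the projective plane

**6.1. Proof of Theorem 1.2.2.** Take $S=\mathbb P_2$, $H=L$, $k=(1,1,1,1)L$ and $r=0$. We may take $c_1=-1$, and then each $\mathcal G_j$ equals $\mathcal G_0$. The integrand in (1.1) is polynomial in the masses and has degree $\dim\mathfrak M_n$, so the integral is the number $b_n$.

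Only $\xi=-L/2$ can contribute to (2.5). Its residue is zero, because $\mathcal O(-1)$ has no cohomology. So $\Phi^0_k$ is the function $\Phi$ of 1.2.2.

Blow up a point with $l=-\frac12(1,1,1,1)$. Then $\theta_l=\theta_4$, and the flux through the fibre is $\frac12(1,1,1,1)$. On both surfaces $d=0$ and $R=1$. Formulas (4.10) and (5.3), with $\xi=xL+nC$, give
$$\theta_4\,\Phi=2\sum_{x\in\mathbb Z+1/2,\ n\in\mathbb Z}\bigl({\rm sgn}\,x-{\rm sgn}(x+n)\bigr)(-1)^{x+n+1/2}\,q^{n^2-x^2}.$$
The terms $(x,n)$ and $(-x,-n)$ are equal. For $x>0$ put $i=-2(x+n)$ and $j=2(x-n)$. This gives the stated series, and (5.2) gives the stated completion.

The group $\Gamma^0(2)$ fixes $[\frac12(1,1,1,1)]=(1,0)$, and the Weyl group of $D_4$ is transitive on each class of unit vectors. So every $\gamma\in\Gamma^0(2)$ extends to an element $(\gamma,g)\in\mathfrak D$ with $gk=k$. Now apply (1.3); the weight is $\frac92-4=\frac12$. $\Box$

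The expansion begins
$$\Phi=8q^{3/4}(1+3q+7q^2+14q^3+27q^4+\cdots).$$
Substituting $q=t+8t^2+84t^3+992t^4+\cdots$ with $t=z/16$ gives the table in 1.2.

**6.2. Why the reducible monopoles are needed.** The inversion $\tau\mapsto-1/\tau$ takes the flux of 6.1 to $k'=(2,0,0,0)L$. So $\Phi^0_{k'}$ must be independent of the masses.

We can check this in the first two orders without using the theorem. Put $\varepsilon=0$. The space $\mathfrak M_1$ is a point, on which $\mathcal G_1$ has rank $-3$ and the other $\mathcal G_j$ have rank $1$. In (2.5), only $j=1$, $\xi=-L/2$ contributes. Using the terms of $Z$ with at most one box, we find
$$I^{\rm inst}=\frac{m_2m_3m_4}{m_1^3}\,z^{3/4}+\cdots,\qquad I^{\rm ab}=2z^{-1/4}-\Bigl(1+\frac{m_2m_3m_4}{m_1^3}\Bigr)z^{3/4}+\cdots.$$
The masses cancel in the sum, and $\Phi^0_{k'}=q^{-1/4}+O(q^{7/4})$. The absence of a term $q^{3/4}$ agrees with (1.3) for $\tau\mapsto\tau+1$. The instanton series alone depends on the masses, so it does not satisfy the duality.
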